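\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\tvu}{\tilde{\mathbf u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\A}{\mathbb A}
\newcommand{\bb}{\mathsf b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{Compressible flow between two cylinders with quasi--periodic wall temperature: Non--existence of almost periodic solutions}
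\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Navier--Stokes--Fourier system has a time periodic weak solution whenever the wall temperature oscillates with two commensurate frequencies. We show that commensurability cannot be dropped. For a fluid between two cylinders under uniform gravity, and for every irrational ratio of the frequencies, we construct a $C^\infty$ quasi--periodic wall temperature for which no weak solution of bounded energy is almost periodic.
\end{abstract}

\tableofcontents

\section{Introduction}

Feireisl and Kwon \cite{FK} studied a compressible, viscous and heat conducting fluid between two cylinders whose wall temperature oscillates with two frequencies. If their ratio is rational, the data are periodic in time. The theorem of \cite{FK}, valid for any smooth periodic wall temperature, then provides a periodic weak solution with no restriction on the size of the data. We ask what remains of this principle if the ratio is irrational.

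We work in the same geometry,
\begin{equation}\label{dom}
\Omega=\{(x_1,x_2)\mid R<r<R+1\}\times\mathbb T^1,\qquad r=\sqrt{x_1^2+x_2^2},\quad \mathbb T^1=\mathbb R/\mathbb Z .
\end{equation}
The axis is horizontal, and the gravitational potential is $G=-gx_2$. The walls are at rest. The fluid is heated from below, and the direction of the imposed temperature gradient fluctuates:
\begin{equation}\label{bc}
\vu|_{\partial\Omega}=0,\qquad
\vt|_{\partial\Omega}=\vt_B=1-\Gamma x_2+H\Big(\frac tT,\frac{\omega t}T\Big)x_1,\qquad H\in C^\infty(\mathbb T^2).
\end{equation}

\subsection{Field equations}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ obey the \emph{Navier--Stokes--Fourier (NSF) system}
\begin{equation}\label{nsf}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\mathbb S+\vr\nabla G,\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\mathbf q}{\vt}&=\frac1\vt\Big(\mathbb S:\nabla\vu-\frac{\mathbf q\cdot\nabla\vt}{\vt}\Big),
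\end{aligned}
\end{equation}
with
\[
\mathbb S=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad \mathbf q=-\kappa(\vt)\nabla\vt .
\]
The pressure $p$, the internal energy $e$ and the entropy $s$ satisfy $\vt Ds=De+pD(1/\vr)$.

\subsection{Almost periodic solutions}

Periodic flows with large data go back to Prodi \cite{Pr} and Yudovich \cite{Yu} for incompressible fluids. For the NSF system they were obtained in \cite{FMNP,FGS,FK}. The system is also dissipative in the sense of Levinson \cite{FK2}, so one may expect quasi--periodic data to produce at least one almost periodic flow. The available theorems of this kind for viscous fluids require small data, see \cite{AP,CD,Mo}. For ordinary differential equations, dissipativity is known to be insufficient (Opial \cite{Op}, Fink and Frederickson \cite{FF}).

We prove that the expectation fails for the NSF system, in the class of weak solutions used in \cite{FK}. It fails for \emph{every} irrational $\omega$, including the Diophantine ones, and for data that are smooth on the torus. The only volume force is uniform gravity.

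The main difficulty is that \emph{all} weak solutions must be excluded. They are not known to be unique or regular, and the equation of continuity has no smoothing effect. Hence there is no semiflow to which invariant manifold theory could be applied. We proceed in three steps.
\begin{enumerate}
\item We perform a low Mach number limit for the \emph{normalized difference} of a weak and a smooth solution, near the onset of circulation around the annulus. The errors are small relative to the distance of the two solutions, however small that distance is.
\item We deduce that one moment of the entropy of any bounded weak solution obeys an exact scalar recursion. Its remainder is merely Lipschitz and depends on the past of the data.
\item We construct a smooth forcing for which the recursion has no almost periodic orbit.
\end{enumerate}

Several ideas come from earlier work. The relative energy inequality is that of Chaudhuri and Feireisl \cite{CF}. Its combination with a pressure estimate follows Feireisl, Lu and Sun \cite{FLS}. The non--local term in the limit problem was discovered by Bella, Feireisl and Oschmann \cite{BFO}. Convection in a thin loop is a classical model, see Welander \cite{We}. Step 2 adapts the cone property of inertial manifold theory \cite{FST}. Step 3 uses non--smooth collisions of invariant graphs, studied by Young \cite{Yo}, Bjerkl\"ov \cite{Bj}, J\"ager \cite{Ja} and Fuhrmann \cite{Fu} under arithmetic and differentiability conditions that are not available here.

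Section \ref{m} contains the hypotheses and the main result. The scaling and the limit problem are introduced in Section \ref{A}. Sections \ref{e}, \ref{r} and \ref{s} carry out the three steps, and Section \ref{CR} discusses the scope of the result.

\section{Hypotheses and main result}\label{m}

\subsection{Hypotheses}

We use the constitutive relations of \cite{FK}. With $Z=\vr/\vt^{3/2}$,
\begin{equation}\label{eos}
\begin{gathered}
p=\vt^{5/2}P(Z)+\frac{a_R}3\vt^4+\frac{a_{HS}\,\vr}{(\overline\vr-\vr)^\nu},\qquad
s=\mathcal S(Z)+\frac{4a_R}3\frac{\vt^3}\vr,\\
e=\frac32\frac{\vt^{5/2}}\vr P(Z)+a_R\frac{\vt^4}\vr+\int_{\overline\vr/2}^\vr\frac{a_{HS}\,{\rm d}z}{z(\overline\vr-z)^\nu},
\end{gathered}
\end{equation}
where $a_R,a_{HS}>0$, $\nu>3$, and
\begin{equation}\label{eos2}
P(0)=0,\quad P'>0,\quad 0<\frac{\frac53P-P'Z}{Z}\le C,\quad
\mathcal S'=-\frac32\,\frac{\frac53P-P'Z}{Z^2},\quad \mathcal S(\infty)=0 .
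\end{equation}
We suppose $P\in C^\infty[0,\infty)$; an example is $P(Z)=Z(1+Z)^{2/3}$. The mean density is normalized to $1$, so $\overline\vr>1$. For $0\le\vr<\overline\vr$ these hypotheses give
\begin{equation}\label{gr}
\partial_\vr p>0,\qquad \vr\,\partial_\vt e\ge4a_R\vt^3,\qquad
0<\partial_\vt p,\ \vr\,\partial_\vt e,\ \vr s\le C(1+\vt^3).
\end{equation}
The transport coefficients satisfy
\begin{equation}\label{tc}
\begin{gathered}
c(1+\vt)\le\mu\le C(1+\vt),\qquad |\mu'|\le C,\qquad 0\le\eta\le C(1+\vt),\\
c(1+\vt^\beta)\le\kappa\le C(1+\vt^\beta),\qquad\beta>6 .
\end{gathered}
\end{equation}

\subsection{Weak solution}

The following is the concept of \cite{FK}, with the time circle replaced by $I=\mathbb R$ or $I=(-\infty,t_*)$.

\begin{Definition}[{\bf Bounded weak solution}]\label{D}
A trio $(\vr,\vt,\vu)$ is a \emph{bounded weak solution} on $I$ if it has the following properties.
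\begin{itemize}
\item {\bf Integrability.} We have $0\le\vr<\overline\vr$ and $\vt>0$ a.e., $\int_\Omega\vr=|\Omega|$, and the energy $\int_\Omega(\frac12\vr|\vu|^2+\vr e)$ belongs to $L^\infty(I)$. On bounded time intervals, $p\in L^1(L^1(\Omega))$ and $\vu,\ \log\vt,\ \vt^{\beta/2}\in L^2(H^1(\Omega))$. The conditions \eqref{bc} hold in the sense of traces.
\item {\bf Field equations.} The first two equations in \eqref{nsf} hold in distributions, the first one with test functions not necessarily vanishing on $\partial\Omega$. The third one holds in distributions with ``$\ge$''.
\item {\bf Ballistic energy balance.} For any positive $\tvt\in C^1(I\times\overline\Omega)$ with $\tvt|_{\partial\Omega}=\vt_B$,
\begin{multline*}
\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\tvt\vr s\Big)
+\int_\Omega\frac\tvt\vt\Big(\mathbb S:\nabla\vu-\frac{\mathbf q\cdot\nabla\vt}\vt\Big)\\
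\le\int_\Omega\Big(\vr\vu\cdot\nabla G-\vr s(\partial_t\tvt+\vu\cdot\nabla\tvt)-\frac{\mathbf q}\vt\cdot\nabla\tvt\Big)\quad\text{in }\mathcal D'(I).
\end{multline*}
\end{itemize}
\end{Definition}

\subsection{Main result}

Recall that $y\in L^1_{\rm loc}(\mathbb R)$ is \emph{Stepanov almost periodic} if its translates are precompact in the norm $\sup_t\int_t^{t+1}|y|$. This class contains all continuous quasi--periodic and all Bohr almost periodic functions, whatever their frequencies.

\begin{Theorem}[{\bf Non--existence of almost periodic solutions}]\label{MT}
Let $p,e,s$ satisfy \eqref{eos}, \eqref{eos2}. There are positive numbers $R,g,\Gamma,T$, smooth coefficients $\mu,\eta,\kappa$ satisfying \eqref{tc}, and a function $\phi\in C^\infty(\overline\Omega)$ with the following property.

For every irrational $\omega$ there is $H\in C^\infty(\mathbb T^2)$, with $\vt_B\ge\frac12$, such that \eqref{dom}--\eqref{nsf} has bounded weak solutions on $\mathbb R$, and for each of them the function
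\begin{equation}\label{mom}
t\mapsto\int_\Omega\vr\,\big(s(\vr,\vt)-s(1,1)\big)\,\phi\ {\rm d}x
\end{equation}
is not Stepanov almost periodic.
\end{Theorem}

Thus $(\vr,\vr s)$ is not almost periodic even in the weak topology. For the same data and any rational $\omega$, a time periodic solution exists by \cite{FK}.

\section{Scaling and the limit problem}\label{A}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and $\overline f$ for the mean value of $f$.

\subsection{Scaling}

Let $p_1,p_2,c_v$ be the values of $\partial_\vr p,\partial_\vt p,\partial_\vt s$ at $(1,1)$. Then $\partial_\vr s(1,1)=-p_2$. Set $\alpha=p_2/p_1$ and $c_p=c_v+\alpha p_2$. Fix smooth functions $m(\vt)$, $\kappa_0(\vt)$ that equal $1$ on $[\frac12,2]$ and satisfy the bounds \eqref{tc} for $\mu$, $\kappa$, respectively. For small $\ep>0$ we take
\[
\mu=\ep^{-1}m,\qquad\eta=\ep^{-5/2}m,\qquad\kappa=\ep^3\kappa_0,\qquad G=\ep G_0,\quad G_0=-x_2/\alpha .
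\]
From now on, $t$ and $\vu$ stand for $\ep^3t$ and $\ep^{-3}\vu$. We put
\begin{gather*}
\vr=1+\ep\sigma,\qquad\vt=1+\ep\Theta,\qquad S=\ep^{-1}\vr\,(s-s(1,1)),\\
\A X=X+X^t+(\ep^{-3/2}-\tfrac23)\operatorname{tr}X\,\mathbb I,\qquad|X|_\A^2=\A X:X .
\end{gather*}
The equation of continuity is unchanged. The other two become
\begin{align}
\ep^4\big(\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)\big)+\ep^{-2}\nabla p&=\Div(m\A\nabla\vu)+\ep^{-1}\vr\nabla G_0,\label{sm}\\
\partial_tS+\Div(S\vu)-\ep^{-1}\Div(\kappa_0\nabla\log\vt)&=\ep\frac m\vt|\nabla\vu|_\A^2+\ep^{-1}\kappa_0|\nabla\log\vt|^2+\ep^{-1}\Sigma,\label{se}
\end{align}
where the non--negative measure $\Sigma$ is the defect in the entropy inequality.

\subsection{The critical mode}

Let $\vv[f]$ solve the Stokes problem $-\Delta\vv+\nabla\pi=f\mathbf e_2$, $\Div\vv=0$, $\vv|_{\partial\Omega}=0$. Define
\[
\mathsf Kf=\vv[f]\cdot\mathbf e_2,\qquad\mathsf B(f_1,f_2)=c_p\,\vv[f_1]\cdot\nabla f_2,\qquad\cM f=c_pf-(c_p-c_v)\overline f .
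\]
The operators $\mathsf K$ and $\cM$ are symmetric, $\cM\ge c_v$, and $\mathsf B:L^2\times L^2\to H^{-1}$ is bounded.

\begin{Lemma}\label{L1}
For $R$ large there is $\cR_0>0$ such that $\cL=-\Delta-\cR_0\mathsf K$ is non--negative on $H^1_0(\Omega)$, with kernel spanned by one function $\phi$. This function is smooth, odd in $x_1$, and $\langle\mathsf K\phi,x_1\rangle\ne0$.
\end{Lemma}

\begin{proof}
Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $\langle\mathsf Kf,f\rangle/\|\nabla f\|^2$. They are the squared singular values of the form $\langle f,v_2\rangle$, where $f\in H^1_0$ and $\vv\in H^1_0$ is solenoidal.

Use polar coordinates $(r,\varphi)$ and put $f_0=(r-R)(R+1-r)$. The pair $f=f_0\cos\varphi$, $\vv=f_0\mathbf e_\varphi$ gives $\liminf_{R\to\infty}\mu_1\ge1/200$.

Let $\Phi(\vv)$ be the flux through a section $\{\varphi={\rm const}\}$, and suppose $\Phi(\vv)=0$. The horizontal part of the $x_3$--average of $\vv$ then has a stream function $\Psi\in H^2_0$. For $\Psi\in H^2_0(0,1)$ we have $\|\Psi''\|\ge2\pi\|\Psi'\|\ge2\pi^2\|\Psi\|$. Hence, for any wave number $k$,
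\[
\|\Psi''\|^2+2k^2\|\Psi'\|^2+k^4\|\Psi\|^2-3\pi^2\big(\|\Psi'\|^2+k^2\|\Psi\|^2\big)\ge(\pi^4-\pi^2k^2+k^4)\|\Psi\|^2\ge0 .
\]
In the coordinates $(r-R,R\varphi)$ the annulus is flat up to errors $O(1/R)$. The part of $\vv$ with zero $x_3$--average satisfies Poincar\'e's inequality with the constant $4\pi^2$. Therefore
\[
\|\nabla\vv\|^2\ge(3\pi^2-O(1/R))\|v_2\|^2,\qquad\|\nabla f\|^2\ge(\pi^2-O(1/R))\|f\|^2 .
\]
For large $R$ this gives
\begin{equation}\label{gap}
\langle f,v_2\rangle^2\le\tfrac1{290}\|\nabla f\|^2\|\nabla\vv\|^2\quad\text{if }\Phi(\vv)=0 .
\end{equation}
Thus $\mu_2<\mu_1$. Take $\cR_0=1/\mu_1$, and let $\phi$ be the eigenfunction.

Normalize $\vv=\vv[\phi]$ by $\|\nabla\vv\|^2=R$ and write $\vv=6\Phi f_0\mathbf e_\varphi+\vv'$, where $\Phi=\Phi(\vv)$ and $\Phi(\vv')=0$. Applying \eqref{gap} to $\vv'$ we get $c\le|\Phi|\le C$, uniformly in $R$. The reflection $x_1\mapsto-x_1$ preserves the form and reverses the flux, so $\phi$ is odd. Finally, the first summand contributes $(\pi+O(1/R))R^2\Phi$ to $\langle v_2,x_1\rangle$, while $\vv'$ contributes $\pm\int\Psi=O(R)$.
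\end{proof}

We fix such an $R$. The function $\mathsf B(\phi,\phi)$ is orthogonal to $\phi$. It does not vanish, since $\langle\mathsf B(\phi,\phi),x_2\rangle=-c_p\langle\mathsf K\phi,\phi\rangle$. Let $\psi\in H^1_0$, $\psi\perp\phi$, solve $\cL\psi=-\mathsf B(\phi,\phi)$. Then $\langle\mathsf B(\phi,\psi),\phi\rangle=\langle\cL\psi,\psi\rangle>0$. Hence we may rescale $\phi$ and choose $r_0,r_1$ so that
\begin{equation}\label{norm}
k_\phi:=c_p\|\phi\|^2=\langle\mathsf B(\phi,\psi),\phi\rangle=r_1\langle\mathsf K\phi,\phi\rangle=r_0\cR_0\langle\mathsf K\phi,x_1\rangle .
\end{equation}

\subsection{Boundary data}\label{bd}

Fix $\chi\in C^\infty(\mathbb R)$, positive on $(0,1)$ and zero elsewhere. Let $F(\cdot,b)$ be the time--one map of
\[
y'=y-y^3+b\chi(\tau).
\]
The function $F$ is smooth and odd, with $\partial_yF,\partial_bF>0$. It is bounded when $b$ is bounded, and $F(y,b)\to\pm\infty$ as $b\to\pm\infty$. Choose $B_0$, $X\ge4$ and $B\ge B_0+1$, in this order, so that
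\begin{equation}\label{BX}
F(3,-B_0)\le-2,\qquad|F(y,b)|\le X-3\ \text{ for }|b|\le B_0+1,\qquad F(0,B)\ge X .
\end{equation}
A \emph{control} is a smooth function $b(\tau)$ with $\|b\|_{C^3}\le B\|\chi\|_{C^3}$. For small $\lambda>0$ we prescribe
\begin{equation}\label{TB}
\Theta_B=-\frac{1+\cR}{c_p}\,x_2+r_0\lambda^3b(\tau)\,x_1,\qquad\cR=\cR_0+r_1\lambda^2,\qquad\tau=\lambda^2t .
\end{equation}
For $b=0$ there is a smooth \emph{static solution} with $\vu=0$ and $\Theta=\Theta_B$. Its density $\vr(x_2)$ solves $\partial_{x_2}p=-\ep\vr/\alpha$ with $\overline\sigma=0$. As $\ep\to0$, this solution satisfies $p_1\sigma+p_2\Theta\to G_0$ and $S\to-\cR x_2$ in $C^\infty$.

The \emph{amplitude} of a solution, and its defect for $0\le\tau\le1$, are
\[
y(\tau)=\frac{\langle S,\phi\rangle}{k_\phi\lambda},\qquad
\mathcal I(\tau)=y(\tau)-y(0)-\int_0^\tau(y-y^3+b).
\]
Below, $c$ and $C$ depend only on the objects fixed so far, and not on $\lambda$, $\ep$ or the control. We set $t_1=\lambda^{-2}$.

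\subsection{The amplitude equation}

The limit of $\Theta+(1+\cR)x_2/c_p$ will solve
\begin{equation}\label{OB}
\partial_t\cM\theta+\mathsf B(\theta,\theta)=\Delta\theta+\cR\mathsf K\theta,\qquad\theta|_{\partial\Omega}=r_0\lambda^3b(\tau)x_1 .
\end{equation}
The limit of normalized differences will solve
\begin{equation}\label{LOB}
\partial_t\cM\zeta+\mathsf B(\theta,\zeta)+\mathsf B(\zeta,\tilde\theta)=\Delta\zeta+\cR\mathsf K\zeta,\qquad\zeta|_{\partial\Omega}=r_0\lambda^3h(\tau)x_1 .
\end{equation}
The amplitude of $\theta$ is $c_p\langle\theta,\phi\rangle/(k_\phi\lambda)$, and likewise for $\zeta$.

\begin{Lemma}\label{L2}
Let $\lambda$ be small. Let $\theta,\tilde\theta\in L^\infty(L^2)\cap L^2_{\rm loc}(H^1)$ solve \eqref{OB} on $(-\infty,t_1)$, with controls $b,\tilde b$ and amplitudes $y,\tilde y$. Then $|y|\le C$ and $|\mathcal I|\le C\lambda$.

Let $\zeta\in L^\infty(L^2)\cap L^2(H^1)$ solve \eqref{LOB} on $(0,t_1)$, with $\lambda^{-1}\|\zeta(0)\|+\|h\|_{C^1}\le1$. Then its amplitude $w$ satisfies
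\begin{gather}
\Big|w(\tau)-w(0)-\int_0^\tau\big[(1-y^2-y\tilde y-\tilde y^2)w+h\big]\Big|\le C\lambda,\label{w1}\\
\|\zeta(t)-\lambda w(1)\phi\|\le C\big(\lambda e^{-ct}+\lambda^2+\lambda^3(t_1-t)\big).\label{w2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\ell$ be the orthogonal projection of $r_0x_1$ onto $\phi^\perp$, and put $f=\theta-\lambda^3b\ell-2\lambda^2\psi$. Testing \eqref{OB} with $f$ gives
\begin{multline*}
\frac12\frac{\rm d}{{\rm d}t}\langle\cM f,f\rangle+\langle\cL f,f\rangle+\lambda^2\big(2\langle\mathsf B(f,\psi),f\rangle-r_1\langle\mathsf Kf,f\rangle\big)\\
\le2\lambda^2\langle\mathsf B(\phi,\phi),f\rangle+C\lambda^3(\|f\|+\|f\|^2).
\end{multline*}
The form $\langle\cL f,f\rangle$ is coercive on $\phi^\perp$, and the bracket on the left equals $k_\phi$ at $f=\phi$. The first term on the right involves only the component of $f$ in $\phi^\perp$. Hence $\frac{\rm d}{{\rm d}t}\langle\cM f,f\rangle+c\lambda^2\|f\|^2\le C\lambda^4$, and $\|\theta\|\le C\lambda$.

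We use the following energy estimate. Let $f\in H^1_0$, $f\perp\phi$, and suppose that $\partial_t\cM f+\cL f$ is bounded in $H^{-1}$, modulo multiples of $\phi$, by $C\lambda\|f\|+\Lambda(t)$. Then
\begin{equation}\label{en}
\|f(t)\|\le Ce^{-c(t-t_0)}\|f(t_0)\|+C\sup_{[t_0,t]}\Lambda .
\end{equation}
Applied to $\theta-\lambda y\phi-\lambda^3b\ell$, it gives $\theta=\lambda y\phi+O(\lambda^2)$ in $L^2$. Since $\langle\mathsf B(\cdot,\phi),\phi\rangle=0$, testing \eqref{OB} with $\phi$ yields $|{\rm d}y/{\rm d}t|\le C\lambda^2$. A second application of \eqref{en} gives
\[
\theta=\lambda y\phi+\lambda^2y^2\psi+O(\lambda^3),
\]
and similarly for $\tilde\theta$.

Now write $\zeta=\lambda w\phi+\lambda^2(y+\tilde y)w\psi+\lambda^3h\ell+f$. Testing \eqref{LOB} with $\phi$ and using \eqref{norm}, we get
\[
\frac{{\rm d}w}{{\rm d}t}=\lambda^2\big[(1-y^2-y\tilde y-\tilde y^2)w+h\big]+O\big(\|f\|+\lambda^3(1+|w|)\big).
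\]
In the equation for $f$, the terms of order $\lambda^2$ cancel by the choice of $\psi$. So \eqref{en} holds with $\Lambda=C\lambda^3(1+|w|)$. By Gronwall's lemma, $|w|\le C$ and $\|f\|\le C(\lambda e^{-ct}+\lambda^3)$ on $[0,t_1]$. This proves \eqref{w1} and \eqref{w2}. The bound on $\mathcal I$ is the case $\tilde\theta=0$, $\zeta=c\,\theta$.
\end{proof}

\section{Limit $\ep\to0$}\label{e}

\subsection{Relative energy}

Let $\mathcal A(M)$ be the class of smooth trios on a time half--line with $\vu|_{\partial\Omega}=0$ and $\overline\sigma=0$ such that, at every time,
\begin{multline}\label{AM}
\|(\sigma,\Theta)\|_{H^2}+\|\vu\|_{H^3}+\ep^{-1/2}\|\Div\vu\|_{H^2}+\|(\partial_t\sigma,\partial_t\Theta,\ep^{-1}\Div\vu)\|\\
+\Big(\int_{t-1}^t\|(\partial_t\vu,\partial_t\Theta)\|_{H^1}^2+\ep^{3/2}\|\nabla_{t,x}\Theta\|_{L^\infty}^2\Big)^{1/2}\le M .
\end{multline}
Constants depending on $M$ are written $C_M$. The symbol $o(1)$ refers to $\ep\to0$ with $M$ and $\lambda$ fixed. By interpolation, $(\tvr,\tvt,\tvu)\in\mathcal A(M)$ implies
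\begin{equation}\label{AM2}
|\nabla\tvu|_\A\le C_M\ep^{-1/4},\qquad\ep|\A\nabla\tvu|\le C_M,\qquad\ep\|\Div\A\nabla\tvu\|_{L^3}\le C_M\ep^{1/8}.
\end{equation}

Consider a bounded weak solution and a trio $(\tvr,\tvt,\tvu)\in\mathcal A(M)$ with the same boundary values. The trio need not solve the equations. Let $\mathfrak r(t)$ be the sum of the $L^2$ norms of its residuals in \eqref{sm}, in \eqref{se} with $\Sigma=0$, and in the equation of continuity divided by $\ep$. Primes denote differences, such as $\vr'=\vr-\tvr$, and $\tilde D=\partial_t+\tvu\cdot\nabla$. Set
\begin{gather*}
z=\vt/\tvt,\qquad Y=\ep^{-1}(\log z+z^{\beta/2}-1),\qquad W=\nabla\vu-z\nabla\tvu,\\
\mathcal Z=\ep^{-1}\vr(s-\tilde s),\qquad\Pi=\big(p(\vr,\tvt)-\tilde p\big)\vr',\\
E=\vr e-\tvr\tilde e-\tvt(\vr s-\tvr\tilde s)-(\tilde e-\tvt\tilde s+\tilde p/\tvr)\vr',\\
\cE=\int_\Omega\Big(\frac{\ep^4}2\vr|\vu'|^2+\frac E{\ep^2}\Big),\qquad
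\cD=\int_\Omega\Big(|\nabla Y|^2+\frac mz|W|_\A^2+|\nabla\vu'|_\A^2+\frac\Pi{\ep^2}\Big).
\end{gather*}
Note that $Y|_{\partial\Omega}=0$, $m/z\ge c$, and $\ep|\nabla Y|$ is comparable to $\sqrt{\kappa_0}\,|\nabla\log z|$. Also, $\cD\ge\|\nabla\vu'\|^2+\ep^{-3/2}\|\Div\vu'\|^2$.

Let $Q_s$ and $Q_p$ be the remainders of the first order Taylor expansions of $\vr(s-\tilde s)$ and $p$ at $(\tvr,\tvt)$. In a fixed neighbourhood of $(1,1)$, $E$ is comparable to $\vr'^2+\vt'^2$. Outside it, $E$ is comparable to $1+\vt^4+(\overline\vr-\vr)^{1-\nu}$. Using \eqref{gr} in each of these two regions, we obtain
\begin{equation}\label{pw}
\begin{gathered}
\vr'^2+\vt'^2+\vt'^4+|Q_s|\le CE,\qquad \vr'^2\le C\Pi,\qquad E+|Q_p|\le C(\Pi+\ep^2Y^2),\\
|z-1|+|m-1|+\frac{|\kappa_0-1|}{\sqrt{\kappa_0}}\le C\ep|Y|,\qquad\ep|\mathcal Z|\le C(|\vr'|+|\vt'|+|\vt'|^3).
\end{gathered}
\end{equation}
Since $\beta>6$, it follows that
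\begin{equation}\label{Z}
\cE\le C\cD,\qquad\|\mathcal Z\|^2\le\varsigma\,\cD+C(\varsigma)\,\cE\quad\text{for every }\varsigma>0 .
\end{equation}

\begin{Lemma}\label{L3}
For $\ep\le\ep_0(M)$ there is a function $\cF(t)$, with $\frac12\cE\le\cF\le2\cE$, such that
\begin{equation}\label{K}
\frac{{\rm d}\cF}{{\rm d}t}+c\Big(\cF+\cD+\ep^{-2}\int_\Omega\Sigma\Big)\le-\int_\Omega\mathcal Z\,\vu'\cdot\nabla\tilde\Theta+\varpi\cF+C\mathfrak r^2
\end{equation}
in distributions. Here $\varpi\ge0$, $\int_{t-1}^t\varpi=o(1)$, and $c,C$ do not depend on $M$.
\end{Lemma}

\begin{proof}
{\bf Step 1: Relative energy.} The relative energy inequality of \cite{CF} (see also \cite{FN}) is obtained by adding to the ballistic energy balance the momentum equation tested with $\tvu$ and the equation of continuity. In our scaling it reads
\begin{align*}
\frac{{\rm d}\cE}{{\rm d}t}&+\int_\Omega\Big(\frac mz|\nabla\vu|_\A^2+\frac{\tvt\kappa_0}{\ep^2}|\nabla\log\vt|^2\Big)\\
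&\le-\ep^{-2}\int_\Omega\Big(\vr(s-\tilde s)(\partial_t\tvt+\vu\cdot\nabla\tvt)-\kappa_0\nabla\log\vt\cdot\nabla\tvt\Big)\\
&\quad-\int_\Omega\big(\ep^4\vr\vu'\otimes\vu'+\ep^{-2}p\,\mathbb I-m\A\nabla\vu\big):\nabla\tvu
+\int_\Omega\vr\big(\ep^{-1}\nabla G_0-\ep^4\tilde D\tvu\big)\cdot\vu'\\
&\quad-\ep^{-2}\int_\Omega\frac{\vr'\partial_t\tilde p+\vr\vu\cdot\nabla\tilde p}{\tvr}.
\end{align*}
We may add $\ep^{-2}\int_\Omega\tvt\Sigma$ to the left--hand side. Indeed, use the ballistic energy balance with $\tvt-f$, where $0\le f<\tvt$ has compact support in $\Omega$. Combine it with the entropy balance tested with $f$, and let $f\uparrow\tvt$.

By Maxwell's relation $\vr^2\partial_\vr s=-\partial_\vt p$, the linear part of
\[
-\vr(s-\tilde s)\tilde D\tvt-(\vr'/\tvr)\tilde D\tilde p-(p-\tilde p)\Div\tvu
\]
equals $-\vt'\tvr\tilde D\tilde s$, up to the residual in the equation of continuity. We insert the entropy and momentum equations of the trio and integrate by parts. The result is
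\begin{align*}
\frac{{\rm d}\cE}{{\rm d}t}&+\int_\Omega\Big(\frac mz|W|_\A^2+\frac{\tvt\kappa_0}{\ep^2}|\nabla\log z|^2+\frac{\tvt\Sigma}{\ep^2}\Big)
\le-\int_\Omega\mathcal Z\vu'\cdot\nabla\tilde\Theta-\ep^{-2}\int_\Omega Q_s\tilde D\tvt+C\mathfrak r\cD^{1/2}\\
&-\int_\Omega\Big((m-1)\A\nabla\tvu:W+\frac{\kappa_0-z}{\ep^2}\nabla\tvt\cdot\nabla\log z+\frac{Q_p}{\ep^2}\Div\tvu\Big)\\
&-\int_\Omega\Big(\ep^4\vr\vu'\otimes\vu':\nabla\tvu+\frac{\vr'}\tvr\vu'\cdot\Div\A\nabla\tvu\Big).
\end{align*}
The term with $Q_s$ is bounded by $C\|\tilde D\tvt\|_{L^\infty}\cE$, and $\int_{t-1}^t\|\tilde D\tvt\|_{L^\infty}\le C_M\ep^{1/4}$. By \eqref{AM2} and \eqref{pw}, the last five terms are bounded by $C_M\cD$ times $\ep^{3/4}$, $\ep$, $\ep^{1/2}$, $\ep^4$ and $\ep^{1/8}$, respectively. Moreover, $|\nabla\vu'|_\A\le|W|_\A+C_M\ep^{3/4}|Y|$. Thus the left--hand side controls all of $\cD$ except the term with $\Pi$.

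{\bf Step 2: Pressure estimate.} Let $\mathcal B$ be the right inverse of the divergence given by the Stokes problem with zero boundary values. On functions of zero mean, it is bounded from $L^q$ to $W^{1,q}_0$ for $1<q<\infty$, and from $(H^1)^*$ to $L^2$. We test the difference of the two momentum equations with $\mathcal B[\vr']$. This is justified by smoothing $\vr'$ in time and by the Neumann heat semigroup, which preserves its $L^\infty$ bound. We get
\[
\ep^{-2}\int_\Omega(p-\tilde p)\vr'\le\frac{{\rm d}\mathcal J}{{\rm d}t}+C_M\ep^{1/4}(\cD+\mathfrak r^2),\qquad
\mathcal J=\ep^4\int_\Omega(\vr\vu-\tvr\tvu)\cdot\mathcal B[\vr'].
\]
Indeed, the inertial terms carry the factor $\ep^4$, and $\|\mathcal B[\partial_t\vr']\|\le C_M(\cD^{1/2}+\mathfrak r)$. The contributions of gravity, of the residual and of $(m-1)\A\nabla\tvu$ are at most $C_M\ep(\cD+\mathfrak r^2)$. As $\vr'$ is bounded, the remaining viscous term satisfies
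\[
\int_\Omega m|\nabla\vu'|_\A|\nabla\mathcal B[\vr']|_\A\le C\ep^{-3/4}\cD^{1/2}\big(\|\vr'\|+\|\vt'\|_{L^6}\big)\le C\ep^{1/4}\cD .
\]
Finally, $(p-\tilde p)\vr'\ge\frac12\Pi-C\ep^2Y^2$ by \eqref{gr}, and $|\mathcal J|=o(1)\cE$. Hence $\cF=\cE-c'\mathcal J$, with a small fixed $c'>0$, satisfies \eqref{K}.
\end{proof}

The functions $\cF$ and $y$ have locally bounded variation. We use their left--continuous representatives.

\subsection{Uniform bounds}

Apply Lemma \ref{L3} with
\[
\tvu=0,\qquad\tilde\Theta=\xi\Theta_B,\qquad p_1\tilde\sigma=G_0-p_2\big(\tilde\Theta-\overline{\tilde\Theta}\big).
\]
Here $\xi$ is Hopf's logarithmic cut--off, which equals $1$ near $\partial\Omega$ and makes ${\rm dist}(x,\partial\Omega)|\nabla\tilde\Theta|$ as small as we wish. By Hardy's inequality and \eqref{Z}, we can fix $\xi$ so that the integral on the right of \eqref{K} is at most $\frac c2\cD$. Since $\nabla(p_1\tilde\sigma+p_2\tilde\Theta)=\nabla G_0$, we have $\mathfrak r\le C$. As $\cF$ is bounded for $t\to-\infty$, we conclude that $\cF+\int_{t-1}^t\cD\le C$. In particular, \emph{every} bounded weak solution satisfies
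\begin{equation}\label{ub}
\|\sigma\|+\|\Theta\|+\int_{t-1}^t\|(\vu,\Theta)\|_{H^1}^2\le C .
\end{equation}
Its relative energy with respect to any trio in $\mathcal A(M)$ is at most $C_M$.

\subsection{Differences of solutions}

Let $U$ be a bounded weak solution with control $b$. Let $\tilde U\in\mathcal A(M)$ be a solution with control $\tilde b$. To match the boundary values, we add $f=r_0\lambda^3(b-\tilde b)x_1$ to $\tilde\Theta$ and $-\alpha f$ to $\tilde\sigma$. The modified trio lies in $\mathcal A(M+1)$. Since $\partial_\vt p-\alpha\partial_\vr p$ vanishes at $(1,1)$, its residual satisfies
\[
\int_{t-1}^t\mathfrak r^2\le C_M\lambda^6\|b-\tilde b\|_{C^1}^2,
\]
where the norm is taken over the corresponding $\tau$--interval. With $\cF$ and $\cD$ referring to the modified trio, put
\[
d(\tau)=\frac1\lambda\Big(\cF(t)+\int_{t-1}^t\cD\Big)^{1/2}.
\]
By \eqref{Z}, the integral on the right of \eqref{K} is at most $\frac c2\cD+C_M\cF$. In particular, $d$ is a bounded function.

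\begin{Proposition}\label{P1}
There is $C$ with the following property. Given $M$ and $\delta>0$, for $\lambda\le\lambda_0(M,\delta)$ and $\ep\le\ep_0(M,\delta,\lambda)$, all $U,\tilde U$ as above defined for $\tau\le1$ satisfy
\begin{align}
|y|\le C,\qquad|\mathcal I|&\le\delta^2,\qquad|\mathcal I-\tilde{\mathcal I}|\le\delta^2a\qquad\text{on }[0,1],\label{P1a}\\
d(1)&\le C|y(1)-\tilde y(1)|+\delta^2a,\label{P1b}
\end{align}
where $a=d(0)+\|b-\tilde b\|_{C^2[0,1]}$.
\end{Proposition}

\begin{proof}
Fix $M$ and $\lambda$, and take any sequence of such pairs with $\ep\to0$. It suffices to show that, along a subsequence, the inequalities hold in the limit with $C_M\lambda$ in place of $\delta^2$. Those containing $a$ are first divided by $a$.

{\bf Step 1: Bounds.} The numbers $a$ are bounded. By Gronwall's lemma,
\begin{equation}\label{gw}
\sup_{[0,t_1]}\cF+\int_0^{t_1}\Big(\cD+\ep^{-2}\int_\Omega\Sigma\Big)\le C_{M,\lambda}\,a^2,\qquad\sup_{0\le t\le1}\cF\le C_M\lambda^2a^2 .
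\end{equation}
If $a=0$, the solutions coincide on $[0,t_1]$, so we may suppose $a>0$. Consider
\[
(\sigma_\ep,\zeta_\ep,\vv_\ep,S_\ep)=a^{-1}\big(\sigma-\tilde\sigma,\ \Theta-\tilde\Theta,\ \vu-\tvu,\ S-\tilde S\big),
\]
formed with the unmodified $\tilde U$. By \eqref{pw} and \eqref{gw}, $\sigma_\ep,\zeta_\ep$ are bounded in $L^\infty(L^2)$ and $\zeta_\ep,\vv_\ep$ in $L^2(H^1)$. The functions $S_\ep$ are bounded in $L^2(L^2)\cap L^\infty(L^{4/3})$, and $\Div\vv_\ep\to0$. Let $\sigma_0,\zeta,\vv$ be the weak limits. We may assume that $(b-\tilde b)/a\to h$ in $C^1[0,1]$.

{\bf Step 2: Momentum equation.} The bounds on $Q_p$ and $Q_s$ give, in $L^1((0,t_1)\times\Omega)$,
\[
\frac{p-\tilde p}{\ep a}=p_1\sigma_\ep+p_2\zeta_\ep+o(1),\qquad S_\ep=c_v\zeta_\ep-p_2\sigma_\ep+o(1).
\]
Multiply the difference of the equations \eqref{sm} by $\ep/a$. The viscous stress is then $O(\ep^{1/4})$ in $L^1$, so $\nabla(p_1\sigma_0+p_2\zeta)=0$. Hence $\sigma_0=-\alpha(\zeta-\overline\zeta)$ and $S_\ep\rightharpoonup\cM\zeta$.

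Next, divide the same difference by $a$ and use solenoidal test functions. They eliminate both the pressure and the bulk viscosity, and we obtain $\vv=\vv[\zeta]$.

{\bf Step 3: Entropy equation.} In \eqref{se} we substitute
\[
\nabla\log\vt=\nabla\log z+\nabla\log\tvt,\qquad
\frac mz|\nabla\vu|_\A^2=\frac mz|W|_\A^2+2m\A\nabla\tvu:W+mz|\nabla\tvu|_\A^2,
\]
where $z$ and $\tvt$ refer to the modified trio. By \eqref{AM2} and \eqref{pw}, the production terms differ from those of the trio by $o(1)(\cD^{1/2}+\cD)$ in $L^1(\Omega)$. The heat fluxes differ by $\ep^{-1}\nabla\vt'$, up to an error of the same size. Removing the modification changes the error terms by $o(a)$, and $\ep^{-1}\Sigma$ has mass $O(\ep a^2)$. Therefore
\begin{equation}\label{Se}
\partial_tS_\ep+\Div\big(S_\ep\vu+\tilde S\vv_\ep-\nabla\zeta_\ep+\mathbf f_\ep\big)=f_\ep,
\end{equation}
where $\mathbf f_\ep\to0$ in $L^1$ and the measures $f_\ep$ tend to zero in total variation.

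By the Aubin--Lions lemma, $S_\ep$ converges strongly in $L^2(H^{-1})$. So the products $S_\ep\vu$ and $S_\ep\vv_\ep$ converge in distributions to the products of the weak limits. By \eqref{AM}, $\tilde S$ and $\nabla\tilde\Theta$ converge in $C([0,t_1];L^3)$. Since $\phi$ vanishes on $\partial\Omega$, it is admissible in \eqref{Se}, and $\langle S_\ep,\phi\rangle$ converges uniformly.

Apply these arguments first on arbitrary bounded time intervals, with the static solution as the comparison solution and with $a$ replaced by $1$. It follows that $U$ and $\tilde U$ converge to solutions $\theta$ and $\tilde\theta$ of \eqref{OB} on $(-\infty,t_1)$, with $\tilde S\to\cM\tilde\theta-\cR x_2$. By \eqref{ub}, these solutions are bounded in $L^2$. The amplitudes converge locally uniformly.

Returning to \eqref{Se}, we see that $\zeta$ solves \eqref{LOB}, with $\|\zeta(0)\|\le C_M\lambda$ by \eqref{gw}. Moreover, $(y-\tilde y)/a\to w$ uniformly. Lemma \ref{L2} now yields \eqref{P1a}.

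{\bf Step 4: The distance.} Multiply \eqref{K} by $a^{-2}e^{c(t-t_1)}$ and integrate over $(0,t_1)$. The contribution of $\varpi\cF$ tends to zero. The function $\mathcal Z/a$ differs from $S_\ep$ by a strongly convergent sequence with limit of size $O(\lambda^3)$. By Step 3, we may therefore pass to the limit in the integral on the right of \eqref{K}. The limit integrand is bounded by $C(\|\zeta\|^2+\lambda^6)(1+\|\nabla\tilde\theta\|)$. Using \eqref{ub} and \eqref{w2}, we get
\[
\limsup\frac{d(1)^2}{a^2}\le Ce^{-ct_1}+Cw(1)^2+C_M\lambda^2,
\]
with $C$ independent of $M$. This is \eqref{P1b}.
\end{proof}

\section{Reduction to a scalar recursion}\label{r}

\subsection{Regular solutions}

We use the classical local theory \cite{Va,VZ} in the following form. If the control vanishes up to some time, the static solution has a unique smooth continuation, since all compatibility conditions hold. The continuation exists as long as $(\vr,\vt,\vu)$ stays bounded in $H^2$ and $(\vr,\vt)$ stays in a compact subset of $(0,\overline\vr)\times(0,\infty)$. We call these solutions \emph{regular}.

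\begin{Proposition}\label{P2}
There is $M$ such that, for $\lambda\le\lambda_0$ and $\ep\le\ep_0(\lambda)$, all regular solutions are global and belong to $\mathcal A(M)$. Their amplitudes are uniformly Lipschitz.
\end{Proposition}

\begin{proof}
Suppose \eqref{AM} holds for $t\le t_*$. We show that its left--hand side is then at most $CM^{1/2}+o(1)$. For $M$ large, the claim follows by continuity. Note that $m=\kappa_0=1$ along the solution, and that $\|(\sigma,\Theta)\|_{H^1}\le CM^{1/2}$ by \eqref{ub}. Write $D=\partial_t+\vu\cdot\nabla$, so that $\vr\Div\vu=-\ep D\sigma$.

{\bf Step 1: Velocity.} We have $\|\partial_t\sigma\|_{H^1}\le C_M\ep^{-1/2}$. Differentiating \eqref{sm} in time gives
\[
\ep^4\vr\,\partial_t^2\vu-\Div\A\nabla\partial_t\vu=\mathbf f,\qquad\int_{t-1}^t\|\mathbf f\|^2\le C_M\ep^{-3}.
\]
Testing with $\partial_t^2\vu$, we get $\frac{\rm d}{{\rm d}t}\int|\nabla\partial_t\vu|_\A^2\le C\ep^{-4}\|\mathbf f\|^2$. Together with \eqref{AM}, this gives $\ep^4\|\partial_t\vu\|_{H^1}\le C_M\ep^{1/2}$. Now write \eqref{sm} as
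\[
-\Delta\vu+\nabla\pi=\sigma\nabla G_0-\ep^4\vr D\vu,\qquad
\ep\pi=\frac p\ep-G_0-\Xi,\qquad\Xi=\Big(\ep^{-1/2}+\frac\ep3\Big)\Div\vu .
\]
As $\|\Div\vu\|_{H^2}=o(1)$, the Stokes estimates yield
\[
\|\vu\|_{H^2}\le C,\qquad\|\vu\|_{H^3}+\|\nabla\pi\|_{H^1}\le CM^{1/2}.
\]

{\bf Step 2: Time derivatives.} Testing \eqref{se} with $\phi$ gives
\[
k_\phi\lambda\frac{{\rm d}y}{{\rm d}t}=\int_\Omega\big(S\vu\cdot\nabla\phi+(\Theta-\Theta_B)\Delta\phi\big)+o(1),
\]
which is bounded by $C$. Apply \eqref{P1b}, with $\delta=\frac12$ and on all unit $\tau$--intervals, to the solution and its delay by a time $t'>0$. We get $\sup d\le Ct'/\lambda+\frac14\sup d$. Dividing by $t'$ and letting $t'\to0$, we obtain
\begin{equation}\label{td}
\|(\partial_t\sigma,\partial_t\Theta)\|^2+\int_{t-1}^t\Big(\|(\partial_t\vu,\partial_t\Theta)\|_{H^1}^2+\ep^{-3/2}\|\Div\partial_t\vu\|^2\Big)\le C .
\end{equation}
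Consequently, $\|D\Theta\|+\ep^{-1}\|\Div\vu\|\le CM^{1/2}$.

{\bf Step 3: Temperature.} The entropy equation can be written as
\[
\vr\,\partial_\vt e\,D\Theta-\Delta\Theta=-\ep^{-1}\vt\,\partial_\vt p\,\Div\vu+\ep|\nabla\vu|_\A^2 .
\]
Elliptic estimates give
\[
\|\Theta\|_{H^2}\le CM^{1/2},\qquad\|\Theta\|_{W^{2,6}}\le C_M\big(\|\partial_t\Theta\|_{H^1}+\ep^{-1/2}\big).
\]
Differentiate the equation in time. By \eqref{td} and \eqref{AM2}, $(\vr\,\partial_\vt e\,\partial_t-\Delta)\partial_t\Theta$ has norm at most $C_M\ep^{-1/4}$ in $L^2(t-2,t;L^2)$. Parabolic regularity gives the same bound for $\partial_t\Theta$ in $L^2(t-1,t;H^2)$. So the last term in \eqref{AM} is $o(1)$.

{\bf Step 4: Density.} The formula for $\pi$ and the identity $\overline\Xi=0$ give
\[
\Xi=p_1\sigma+p_2(\Theta-\overline\Theta)-G_0+o(1)\quad\text{in }H^2 .
\]
On the other hand, $\vr\,\Xi=-\ep_1D\sigma$ with $\ep_1=\ep^{1/2}+\ep^2/3$. Hence $\|\ep_1D\sigma+p_1\sigma\|_{H^2}\le CM^{1/2}$. The transport estimate reads
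\[
\ep_1\frac{\rm d}{{\rm d}t}\|\sigma\|_{H^2}+(p_1-CM\ep_1)\|\sigma\|_{H^2}\le CM^{1/2}.
\]
It gives $\|\sigma\|_{H^2}\le CM^{1/2}$, and then $\|\Xi\|_{H^2}\le CM^{1/2}$.
\end{proof}

\subsection{The recursion}

From now on, $M$ is fixed and the controls have the form
\[
b(\tau)=\sum_{n\in\mathbb Z}b_n\chi(\tau-n),\qquad|b_n|\le B .
\]
We write $y_n=y(n)$ and $d_n=d(n)$.

\begin{Proposition}\label{P3}
Given a small $\delta>0$, there are $\lambda$, $\ep$ and an odd function $\mathsf R(y;b_0,b_{-1},\dots)$ with
\begin{equation}\label{R}
|\mathsf R|\le\delta,\qquad
|\mathsf R(y;b_0,\dots)-\mathsf R(\tilde y;\tilde b_0,\dots)|\le\delta\Big(|y-\tilde y|+\sum_{j\ge0}\delta^j|b_{-j}-\tilde b_{-j}|\Big),
\end{equation}
such that the following holds. If $|b_n|\le B_0+1$ for all $n$, the amplitude of every bounded weak solution on $\mathbb R$ is Lipschitz and satisfies
\begin{equation}\label{rec}
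y_{n+1}=F(y_n,b_n)+\mathsf R(y_n;b_n,b_{n-1},\dots),\qquad n\in\mathbb Z .
\end{equation}
\end{Proposition}

\begin{proof}
Choose $\lambda$ and $\ep$ according to Propositions \ref{P1} and \ref{P2}. For a bounded weak solution $U$, put $\mathsf R_n(U)=y_{n+1}-F(y_n,b_n)$.

{\bf Step 1: Comparison with a regular solution.} Let $\tilde U$ be regular, and let primes denote differences. The value $y(1)$ is a smooth function of $(y_0,b_0,\mathcal I)\in\mathbb R^2\times L^\infty(0,1)$, equal to $F(y_0,b_0)$ for $\mathcal I=0$. So \eqref{P1a} gives
\[
|\mathsf R_n|\le C\delta^2,\qquad|\mathsf R_n'|\le C\delta^2(d_n+|y_n'|+|b_n'|).
\]
Since $\partial_yF\ge c$ on the relevant bounded set, this and \eqref{P1b} imply
\[
|y'_{n-1}|\le C(|y'_n|+|b'_{n-1}|+\delta^2d_{n-1}),\qquad d_n\le C|y'_n|+C\delta^2(d_{n-1}+|b'_{n-1}|).
\]
Replace $n$ by $n-j$, multiply the inequalities by $\delta^{j+1}$ and $\delta^j$, respectively, and sum over $j\ge0$. All sequences are bounded, and for small $\delta$ we get
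\begin{equation}\label{cone}
d_n\le C\Big(|y_n'|+\sum_{j\ge1}\delta^j|b'_{n-j}|\Big),\qquad
|\mathsf R'_n|\le\delta\Big(|y'_n|+\sum_{j\ge0}\delta^j|b'_{n-j}|\Big).
\end{equation}
On regular solutions, $\mathsf R_0$ is thus a function of $(y_0;b_0,b_{-1},\dots)$ satisfying \eqref{R}. It is odd, because the reflection $x_1\mapsto-x_1$ changes the signs of $b$ and $y$. Extend it with the same Lipschitz constant, truncate at $\pm\delta$, and take the odd part. This defines $\mathsf R$.

{\bf Step 2: Approximation of a weak solution.} Let $U$ be as in the statement. Then $|y_n|\le X-2$ by \eqref{BX}. Given $N\ge1$ and $a\in[-B,B]$, let $\tilde U$ be the regular solution with
\[
\tilde b_n=0\quad(n<-N),\qquad\tilde b_{-N}=a,\qquad\tilde b_n=b_n\quad(n>-N).
\]
For $a=\pm B$, put $\Delta_j=\pm(\tilde y_{j-N}-y_{j-N})$. We have $\tilde y_{-N}=0$, so $\Delta_1\ge1$ by \eqref{BX}. As long as $\Delta_j>0$, \eqref{cone} gives $\Delta_{j+1}\ge2c\Delta_j-C\delta^{j+1}$. For small $\delta$, induction yields $\Delta_j\ge c^{j-1}>0$ for all $j$.

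By \eqref{cone}, $\tilde y_0$ depends continuously on $a$. Hence some $a$ gives $\tilde y_0=y_0$. For this choice, $d_0+|\mathsf R_0'|\le C\delta^N$. Letting $N\to\infty$ proves \eqref{rec} for $n=0$. By \eqref{P1a}, $\tilde y\to y$ uniformly on $[0,1]$, so $y$ inherits the Lipschitz bound of the regular solutions. The same argument applies at every $n$.
\end{proof}

\section{Construction of the wall temperature}\label{s}

Let $\omega$ be irrational, and let $\mathsf R$ be odd and satisfy \eqref{R}. For $\bb\in C(\mathbb T^1)$ with $|\bb|\le B_0+1$, put
\[
f_\bb(\varphi,y)=F(y,\bb(\varphi))+\mathsf R\big(y;\bb(\varphi),\bb(\varphi-\omega),\dots\big).
\]
An \emph{orbit} with phase $\varphi$ is a sequence in $[-X,X]$ such that $y_{n+1}=f_\bb(\varphi_n,y_n)$, where $\varphi_n=\varphi+n\omega$. It is \emph{complete} if it is defined for all $n\in\mathbb Z$. The value of a function on $\mathbb T^1$ at time $n$ means its value at $\varphi_n$.

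\begin{Proposition}\label{P4}
There is $\delta_0>0$, depending only on $F,B_0,X$, such that for $\delta\le\delta_0$ and every irrational $\omega$ there is $\bb\in C^\infty(\mathbb T^1)$, $|\bb|\le B_0+1$, for which $f_\bb$ has no almost periodic complete orbit.
\end{Proposition}

The map $f_0$ has two attracting fixed points with a repelling one between them. We shall push the corresponding invariant graphs together by ever smaller perturbations.

\subsection{Hyperbolic orbits}

For small $\delta$, there are $K\ge B_0+3$ and $r_*\le\frac1{10}$, independent of $\delta$, with the following properties. The difference quotients of $F+\mathsf R$ in $y\in[-X,X]$ and in $b_0$ lie in $[1/K,K]$. If $|b_0|\le2r_*$, those in $y$ are at most $e^{-1/2}$ for $|y\mp1|\le2r_*$, and at least $e^{1/2}$ for $|y|\le2r_*$. Fix $q>0$ with $(eK)^q\le e^{1/4}$.

Let $j\in\{-1,0,1\}$ and $L\ge1$. A complete orbit has \emph{type $(j,L)$} if $|y_n-j|\le r_*$ and $|\bb(\varphi_n)|\le r_*$ hold at all but $q|I|+L$ times of every interval $I\subset\mathbb Z$.

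Consider such an orbit $y$. Within distance $r_*$ of it, the product of the difference quotients over $I$ is at most
\begin{equation}\label{hyp}
(eK)^Le^{-|I|/4}
\end{equation}
if $j=\pm1$. If $j=0$, the same bound holds for the reciprocal of the product. This remains true for $f_{\tilde\bb}$ when $\|\tilde\bb-\bb\|_\infty\le r_*$. Iterating forward or backward and summing a geometric series, we obtain $C_1\ge1$ such that, with $\Lambda=e^{C_1L}$, the following holds.
\begin{itemize}
\item[(H1)] If $\|\tilde\bb-\bb\|_\infty\le\Lambda^{-2}$, then $f_{\tilde\bb}$ has exactly one complete orbit with the same phase within $r_*$ of $y$. Its distance from $y$ is at most $\Lambda\|\tilde\bb-\bb\|_\infty\le r_*/2$.
\item[(H2)] An orbit of $f_\bb$ within $\Lambda^{-1}$ of $y$ at time $n$ is within $e^{-k/4}$ of $y$ at time $n+k$ if $j=\pm1$, and at time $n-k$ if $j=0$.
\end{itemize}
Since the memory in \eqref{R} decays like $\delta^k$, we also have a shadowing property for small $\delta$.
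\begin{itemize}
\item[(S)] Suppose that $\tilde\bb=\bb$ at the times in $[n-k,n+l)$, where $l\le2k$. Then, on $[n,n+l]$, every orbit of $f_{\tilde\bb}$ is within $CK^{2k}\delta^{k+1}\le e^{-k}$ of its \emph{shadow}, the orbit of $f_\bb$ with the same value at time $n$.
\end{itemize}

\subsection{The induction}

Let $N_0$ be a large denominator of a continued fraction convergent of $2\omega$. Let $N_{i+1}$ be the first such denominator that is at least $N_i^2$. Put
\[
L_0=N_0^{1/2},\qquad L_{i+1}=N_{i+1}N_i^{-1/2},\qquad C_2=1000\,C_1 .
\]
By taking $N_0$ large, we make
\[
(i+1)L_i/N_i,\qquad(i+1)\log N_i/L_i,\qquad N_i/L_{i+1},\qquad2^i/N_i
\]
as small as needed, uniformly in $i$. We construct smooth functions $\bb^i$, with $\bb^i(\varphi+\frac12)=-\bb^i(\varphi)$, that have three properties.
\begin{itemize}
\item[(a)] The map $f_{\bb^i}$ has a \emph{triple}, that is, continuous invariant graphs $\xi^{-1}<\xi^0<\xi^1$ with $\xi^{-j}(\varphi+\frac12)=-\xi^j(\varphi)$. Its \emph{gap} $\gamma_i=\min(\xi^1-\xi^0)$ equals $N_i^{-i}$ for $i\ge1$.
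\item[(b)] Outside a \emph{bad set} of phases, $\bb^i=0$ and $|\xi^j-j|\le(1-2^{-i-1})r_*/4$. For any phase, an interval $I$ contains at most $(1-2^{-i})q|I|/4+L_i$ bad times.
\item[(c)] If $k\ge C_2L_i$, every orbit on $[n,n+k]$ is within $e^{-k/20}$ of $\xi^0$ at time $n$, or of $\xi^1$ or $\xi^{-1}$ at time $n+k$.
\end{itemize}

Take $\bb^0=0$. For small $\delta$, the autonomous map $f_0$ has the fixed points $0$ and $\pm\gamma_0$, with $|\gamma_0-1|\le r_*/8$. Each orbit spends a bounded number of steps outside their $r_*$--neighbourhoods, and it cannot leave the neighbourhoods of $\pm\gamma_0$. Hence (a)--(c) hold for $i=0$.

Suppose stage $i$ has been reached. We omit the index $i$ and mark the index $i+1$ by a prime. Let $\xi^1-\xi^0$ attain its minimum at $\varphi_*$. Choose $\Psi_0$ with values in $[0,1]$, supported within $N^{-4}/2$ of $\varphi_*$ and equal to $1$ within $N^{-4}/4$ of $\varphi_*$, such that $\|\Psi_0\|_{C^l}\le C_lN^{4l}$. Consider
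\begin{gather*}
\bb_a=\bb-a\big(\Psi_0-\Psi_0(\cdot+\tfrac12)\big),\qquad0\le a\le a_i,\\
a_0=B_0,\qquad a_i=20K^2\gamma_i\quad(i\ge1).
\end{gather*}
Note that $\sum a_i\le B_0+1$.

\medskip\noindent{\bf Step 1: Return times.}
In this section, $\|\cdot\|$ is the distance to $\mathbb Z$. Call $n$ a \emph{visit} if $\|2(\varphi_n-\varphi_*)\|\le N^{-4}$. At all other times, $\bb_a=\bb$.

Let $Q$ be the denominator preceding $N'$. Then $N\le Q<N^2$ and $1/(2N')<\|2\omega Q\|<1/N'$. We have $\|2\omega l\|\ge1/(2Q)$ if $0<l<Q$, and also if $0<l\le N'/2$ is not a multiple of $Q$. If $0<l\le N'/2$ is a multiple of $Q$, then $\|2\omega l\|>l/(2QN')$. Hence the distance $l$ of two distinct visits satisfies
\begin{equation}\label{ret}
l\ge Q,\qquad\text{and either}\quad l\le4N'/N^2\quad\text{or}\quad l>N'/2 .
\end{equation}

\medskip\noindent{\bf Step 2: Any triple $\tilde\xi^j$ of $f_{\bb_a}$ with gap at least $\gamma'$ satisfies (b) and (c) of stage $i+1$.}
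Put $k_0=\lceil N+40\log(1/\gamma')\rceil\le3N'/N$. We claim that, for $k\ge k_0$,
\begin{equation}\label{win}
|\tilde\xi^j-\xi^j|\le2e^{-k/20}\ \text{ at time }n\quad\text{if }[n-2k,n+k]\text{ contains no visit.}
\end{equation}
The shadows of the three new graphs on $[n-k,n+k]$ stay at least $\gamma'/2>2e^{-k/20}$ apart. Apply (c) on $[n-k,n]$. Each of its three alternatives holds for at most one shadow, and hence for exactly one. By monotonicity, the shadow of $\tilde\xi^j$ is the one associated with $\xi^j$. This proves \eqref{win} for $j=\pm1$. The same argument on $[n,n+k]$ proves it for $j=0$.

Add to the bad set all phases with a visit in $[-2k_0,k_0]$. By \eqref{ret}, this adds at most $C(|I|+N')/N$ bad times to any interval $I$. Together with \eqref{win}, this gives (b). In particular, the orbits on $\tilde\xi^j$ have type $(j,L')$.

To prove (c), take an orbit on $[n,n+k]$ with $k\ge C_2L'$, and put $k_1=\lceil40C_1L'\rceil$. By \eqref{ret}, the middle third of $[n,n+k]$ contains an interval $[n_1-2k_1,n_1+2k_1]$ without visits. Apply the old property (c) to the shadow on $[n_1,n_1+k_1]$, and use \eqref{win}. The orbit is then within $4e^{-k_1/20}\le e^{-C_1L'}$ of $\tilde\xi^0$ at time $n_1$, or of $\tilde\xi^{\pm1}$ at time $n_1+k_1$. Now (H2) gives the new property (c).

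\medskip\noindent{\bf Step 3: The full perturbation $a=a_i$.}
Put $\varkappa=e^{-4C_1L}\le N^{-4}/4$. Call a visit \emph{central} if $\varphi_n$ is within $\varkappa$ of $\varphi_*$ or of $\varphi_*+\frac12$. We claim the following.
\begin{itemize}
\item[(F)] After a central visit $n$, all complete orbits of $f_{\bb_a}$ stay within $r_*/4$ of one outer graph during $[n+3C_2L,n+Q]$. This graph is $\xi^{-1}$ for a visit near $\varphi_*$, and $\xi^1$ for a visit near $\varphi_*+\frac12$.
\end{itemize}
By symmetry, it is enough to consider a visit near $\varphi_*$. The Lipschitz constant of $\bb$ is at most $CN^4\le e^L$. Applying (H1) to the translates of $\bb$, and using continuity in the translation parameter, we get $\xi^1-\xi^0\le2\gamma$ within $\varkappa$ of $\varphi_*$.

Let $k=\lceil C_2L\rceil$. By (S) and (c), a complete orbit satisfies
\begin{equation}\label{box}
\xi^{-1}-2e^{-k/20}\le y\le\xi^1+2e^{-k/20}
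\end{equation}
at every time preceded by $2k$ steps without visits. In particular, $y_n\le\xi^0(\varphi_n)+3\gamma$. For $i\ge1$, the bounds on the difference quotients give
\[
y_{n+1}-\xi^0(\varphi_{n+1})\le3K\gamma-\frac aK+2\delta a\le-\frac{3a}{4K}.
\]
For $i=0$, the same conclusion follows from $y_n\le3$, \eqref{BX} and $K\ge B_0$.

Let $\hat y$ be the orbit of $f_\bb$ with $\hat y_{n+1}=\xi^0(\varphi_{n+1})-a/(4K)$. For $1\le l<Q$, as long as $\hat y-y$ is positive,
\[
(\hat y-y)_{n+l+1}\ge K^{-1}(\hat y-y)_{n+l}-2\delta^{l+1}a .
\]
For small $\delta$, it follows that $y<\hat y$ on $[n+1,n+Q]$. By (c), $\hat y$ is within $e^{-k/20}$ of $\xi^{-1}$ from time $n+1+k$ on. Together with the lower bound in \eqref{box}, this proves (F).

By (F), (b) and the estimate leading to \eqref{hyp}, the distance of two complete orbits contracts between the times $n$ and $n+Q$ by a factor at most $(eK)^{4C_2L}e^{-Q/4}\le e^{-N/8}$. For the phase $\varphi_*$, all times $lQ$ with $0\le l\le\varkappa N'$ are central visits. Thus any triple of $f_{\bb_{a_i}}$ has gap at most
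\begin{equation}\label{small}
2X\exp\Big(-\frac N8\max\{1,\varkappa N'\}\Big)<\gamma' .
\end{equation}
To verify the last inequality, recall that $\log(1/\gamma')=(i+1)\log N'$. If $N'\le\varkappa^{-2}$, this is at most $8C_1(i+1)L\le N/10$. Otherwise, $\varkappa N'\ge\sqrt{N'}$.

\medskip\noindent{\bf Step 4: Choice of $a$.}
At $a=0$ the gap is $\gamma>\gamma'$. By Step 2 and (H1), a triple with gap at least $\gamma'$ can be continued over an $a$--interval of fixed length. Uniqueness in (H1) shows that the continued graphs are invariant, symmetric, and continuous in $(a,\varphi)$. By \eqref{small}, the continuation cannot reach $a_i$ with gap at least $\gamma'$. So the gap equals $\gamma'$ for some $a<a_i$. We set $\bb^{i+1}=\bb_a$, which completes the induction.

\subsection{Proof of Proposition \ref{P4}}

As $\|\bb^{i+1}-\bb^i\|_{C^l}\le C_lN_i^{4l-i}$, the functions $\bb^i$ converge in $C^\infty$ to some $\bb$. Suppose that $f_\bb$ has an almost periodic complete orbit $y$. Every continuous function of $(y_n,\bb(\varphi_n))$ then has a mean value, attained uniformly over intervals. Limits of translates of $y$ are complete orbits with the same property and the same means, and they exist for every phase.

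The phases for which $[-N_i,2N_i]$ contains a visit of some stage $l\ge i$ form a set of measure at most $8N_i\sum_{l\ge i}N_l^{-4}<1$. Take a limit of translates of $y$ with a phase outside this set. By (S), it is shadowed on $[0,2N_i]$ by an orbit of $f_{\bb^i}$. By (c), the shadow stays within $r_*/8$ of $\xi^0$ on $[0,N_i/2]$, or within $r_*/8$ of one outer graph on $[N_i,2N_i]$.

In either case, (b) provides $j$ and an interval of length at least $N_i/2$ in which $\bb=0$ and $|y-j|\le r_*/2$ hold for a fraction at least $1-q/2$ of the times. One value of $j$ occurs for infinitely many $i$. Apply the mean value property to a continuous cut--off equal to $1$ on this set and supported in $\{|y-j|\le r_*,\ |\bb|\le r_*\}$. It follows that $y$ has type $(j,L)$ for some $L$.

The fully perturbed functions of Step 3 converge uniformly to $\bb$ as $i\to\infty$. By (H1), for large $i$ their maps have a complete orbit within $r_*$ of $y$. This orbit is within $2r_*$ of $j$ at all but $q|I|+L$ times of every interval $I$. However, central visits of both kinds occur, since $\omega$ is irrational. By (F) and (b), the same orbit is within $r_*/2$ of $-1$ during most of one interval of length $N_i/2$, and within $r_*/2$ of $1$ during most of another. For large $i$ this is a contradiction. \qed

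\subsection{Proof of Theorem \ref{MT}}

Fix $\delta\le\delta_0$ small enough for Proposition \ref{P3}, and take the corresponding $\lambda$, $\ep$ and $\mathsf R$. This determines the transport coefficients, as well as
\[
g=\ep/\alpha,\qquad\Gamma=\ep(1+\cR)/c_p,\qquad T=\lambda^{-2}\ep^{-3}.
\]
None of these depends on $\omega$. Given an irrational $\omega$, take $\bb$ from Proposition \ref{P4} and put
\[
H(\varphi_1,\varphi_2)=\ep r_0\lambda^3\sum_{n\in\mathbb Z}\chi(\varphi_1-n)\,\bb\big(\varphi_2-\omega(\varphi_1-n)\big).
\]
Then $H\in C^\infty(\mathbb T^2)$, and \eqref{bc} coincides with \eqref{TB} for $b_n=\bb(n\omega)$.

Replace $b_n$ by $0$ for $n<-N$. The corresponding regular solutions satisfy \eqref{AM}. As $N\to\infty$, a subsequence converges to a strong solution on $\mathbb R$, which is a bounded weak solution.

For any bounded weak solution, the function \eqref{mom} is a multiple of $y(t/T)$, and $y$ is Lipschitz. If it were Stepanov almost periodic, it would be Bohr almost periodic by Bochner's theorem (see \cite{AP}). By \eqref{rec}, $(y_n)$ would then be an almost periodic complete orbit of $f_\bb$, contradicting Proposition \ref{P4}. \qed

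\section{Concluding remarks}\label{CR}

The fluctuating part of the wall temperature can be taken arbitrarily small compared with the steady part, since $\|H\|_{L^\infty}/\Gamma=O(\lambda^3)$. The phenomenon is not caused by a loss of regularity: the solution constructed above satisfies \eqref{AM} for all times. The theorem does not exclude solutions that are almost periodic in an averaged sense, such as that of Besicovitch.

The equation of state is general, but the transport coefficients have been chosen. The Prandtl number is large, and the bulk viscosity dominates the shear viscosity. The latter is what closes the density estimate in Proposition \ref{P2}.

Finally, we prescribe the wall temperature as a function on $\mathbb T^2$, which is the quasi--periodic counterpart of the data in the theorem of \cite{FK}. Fixed temperature patterns carried by two rigidly rotating cylinders form a different and more rigid family. We do not know whether that family contains a counterexample.

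\end{document}
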